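\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{smoothingthm}{Theorem (Friedman, Namikawa; see {\cite[5.1]{Gross}})}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\MW}{\operatorname{MW}}

\begin{document}
\title[Calabi--Yau threefolds of Mordell--Weil rank 15]
{Calabi--Yau threefolds of Mordell--Weil rank 15 via a triangle group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The rational sections of an elliptic fibration form an abelian group, the
{\em Mordell--Weil group}, and one may ask which ranks this group can have
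when the total space has trivial canonical bundle. In dimension two the
answer is classical: Cox \cite{Cox} used the surjectivity of the period map
to show that the ranks of complex elliptic K3 surfaces are exactly the
integers from $0$ to $18$. In dimension three no such tool is available, and
the list of ranks is not known. The question also arises in string theory,
where the Mordell--Weil rank of an elliptic Calabi--Yau threefold is the
number of $U(1)$ factors in the gauge group of the associated F-theory
model \cite{MV}.

Upper bounds for the rank were predicted on physical grounds by Lee and
Weigand \cite{LW}. Grassi, Miranda, Paranjape, Srinivas and Weigand
\cite{GMPSW} proved that the rank is at most $28$, and at most $18$ when the
base is a smooth rational surface other than $\PP^2$. Examples have been
slower to appear. Schoen's fiber products \cite{Schoen} give the ranks up to
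$9$ (see \cite{MPT}). Elkies \cite{Elkies} found Weierstrass models of rank
$10$, and Grassi and Weigand \cite{GW} constructed smooth threefolds of that
rank. The largest rank in the literature is $12$, obtained recently by Burek
\cite{Burek} from a family of K3 surfaces over the modular curve of level
four.

In this paper we construct an elliptic Calabi--Yau threefold with
Mordell--Weil group $\Z^{15}$, and we show that every smaller rank occurs as
well. For bases other than $\PP^2$, this leaves only the ranks $16$, $17$
and $18$ undecided. We do not determine the maximum.

Like Burek's threefold, ours is fibered over $\PP^1$ by elliptic K3 surfaces
whose sections are fixed by monodromy. Two requirements compete in such a
construction. For the K3 surfaces to have many sections, their Picard lattice
should have a large discriminant. But the monodromy must act trivially on the
discriminant group, so a large discriminant forces the monodromy group to be
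small and the degree of the Hodge bundle to be large, whereas the
Calabi--Yau condition only allows degree $2$. We meet both requirements with
the transcendental lattice $\langle-2\rangle\oplus A_2(8)$, of discriminant
$384$. The reflections in its roots generate a subgroup of index $24$ in the
triangle group $(2,4,6)$, and the resulting Hodge bundle has degree exactly
$2$. The elliptic fibration comes from a word of weight $9$ in the ternary
Golay code.

Calabi--Yau threefolds fibered by K3 surfaces of Picard number $19$ were
studied, for other lattices, by Doran, Harder, Novoseltsev and Thompson
\cite{DHNT}, and Elkies \cite{Elkies3} used Shimura curves to find elliptic
K3 surfaces of high rank over $\Q$. Our way of producing elliptic fibrations
from Niemeier lattices is that of Nishiyama \cite{Nishiyama}, following
Kneser.

The paper is organized as follows. In section~\ref{sec:1} we review lattices
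and elliptic K3 surfaces, and state the main theorem. In section~\ref{sec:2}
we describe the monodromy group. In section~\ref{sec:3} we construct a
Calabi--Yau threefold from any definite lattice of rank $17$ with the right
discriminant form, and compute its Mordell--Weil group.
Section~\ref{sec:4} supplies the lattice which gives rank $15$, and
section~\ref{sec:5} treats the smaller ranks. Two further lattices needed
there are given in an appendix.

\section{Lattices and elliptic K3 surfaces} \label{sec:1}

We work over $\C$. A {\em Calabi--Yau threefold}\/ is a smooth, projective,
simply connected threefold with trivial canonical bundle.

The root lattices $A_n$ and $D_n$ are taken positive definite, and $L(m)$
denotes the lattice $L$ with its form multiplied by $m$. A {\em root}\/ is a
vector of square $2$ in a positive definite lattice, and a vector of square
$-2$ in any other lattice. An even lattice $L$ has a discriminant form
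$q_L:L^*/L\to\Q/2\Z$. If $L_1$ and $L_2$ are each other's orthogonal
complements in an even unimodular lattice $M$, there is an isomorphism
$q_{L_1}\cong-q_{L_2}$ which matches the classes of $x_1\in L_1^*$ and
$x_2\in L_2^*$ precisely when $x_1+x_2\in M$. Conversely, every isomorphism
$q_{L_1}\cong-q_{L_2}$ arises from such an $M$ \cite{Nikulin}.

We use the following facts about K3 surfaces \cite{BHPV, Huybrechts}. The
period map for marked K3 surfaces is surjective, and it is a local
isomorphism on the base of the universal deformation. A Hodge isometry which
takes an ample class to an ample class is induced by a unique isomorphism
(the Torelli theorem). A class $H\in\Pic S$ with $H^2>0$ can be made nef by a
change of sign and by reflections in roots of $\Pic S$. If $H$ is nef and
$H^2>0$, then its positive multiples have no higher cohomology and $|2H|$ has
no base points; moreover $H$ is ample unless it is orthogonal to a root of
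$\Pic S$. Finally, a primitive nef class of square zero has no higher
cohomology and defines a base point free pencil of curves of genus one.

Let $U$ be the hyperbolic plane, with a basis $f$, $o$ such that $f^2=0$,
$f\cdot o=1$ and $o^2=-2$. We put
\begin{equation}
h=3f+o,\qquad\text{so that}\qquad h^2=4,\quad h\cdot f=h\cdot o=1 .
\end{equation}

\begin{lemma} \label{lem:U}
Let $S$ be a K3 surface with $U\subset\Pic S$, and suppose that $h$ is nef.
Then $f$ is nef, and $o$ is the class of a section of the pencil $|f|$.
\end{lemma}

\begin{proof}
Write the class of an irreducible curve as $C=af+bo+v$ with $v\perp U$. Then
$v^2\le0$ and
\[
C\cdot f=b,\qquad C\cdot h=a+b\ge0,\qquad C^2=2ab-2b^2+v^2 .
\]
If $b<0$ then $C^2\le-4b^2<-2$, which is impossible. So $f$ is nef. The class
$o$ is effective by Riemann--Roch, and since $o\cdot f=1$, one of its
components $C$ is a section. For this curve $b=1$ and $C^2=-2$, so
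$2a=-v^2\ge0$. Since also $a+1=C\cdot h\le o\cdot h=1$, we get $a=0$ and
$v=0$.
\end{proof}

Now let $\pi:X\to\PP^1$ be a flat projective morphism whose fibers $X_t$ are
K3 surfaces with at worst rational double points. By an {\em elliptic
structure}\/ on $\pi$ we mean a pair of line bundles $(F,\Sigma)$ on $X$ with
the following properties on every fiber: neither bundle has higher
cohomology; $|F|$ is a base point free pencil of curves of genus one; and
$|\Sigma|$ consists of one smooth rational curve, which lies in the smooth
locus of the fiber and on which $F$ has degree $1$. These conditions are open
in families.

\begin{lemma} \label{lem:structure}
If $X$ is smooth, an elliptic structure determines a flat elliptic fibration
$X\to B$ over a Hirzebruch surface, with a regular section. Its
Mordell--Weil group is
\begin{equation} \label{eq:MW}
\MW(X/B)=\Pic X/(\Z\Sigma+V),
\end{equation}
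where $V$ is generated by the effective divisors $E$ with
$E\cdot F\cdot X_t=0$. The group $V$ contains every line bundle $L$ with
$L\cdot F\cdot X_t=0$ and $L^2\cdot X_t\ge-2$.
\end{lemma}

\begin{proof}
The sheaves $\pi_*F$ and $\pi_*\Sigma$ are locally free of ranks $2$ and $1$,
and commute with base change. The first gives a morphism
$X\to B=\PP(\pi_*F)$. Its fibers are curves, so it is flat. The second gives
a divisor which maps isomorphically to $B$ over each point of $\PP^1$, and
which is therefore a section. The restriction of $\Pic X$ to the generic
fiber of $X\to B$ is surjective, and its kernel is generated by the prime
divisors which do not dominate $B$. This kernel is $V$, which proves
\eqref{eq:MW}.

If $L$ is as in the last statement, then by Riemann--Roch either $L$ or
$L^{-1}$ has a section on the generic fiber of $\pi$. It therefore becomes
effective after adding a multiple of $X_t$, and $X_t\in V$.
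\end{proof}

We can now state our result.

\begin{maintheorem}
There is a Calabi--Yau threefold $X$ with $h^{1,1}=20$ and $h^{2,1}=0$ which
has a flat elliptic fibration $X\to B$ over a Hirzebruch surface, with a
regular section, such that
\[
\MW(X/B)\cong\Z^{15}.
\]
Moreover, every integer from $0$ to $15$ is the Mordell--Weil rank of an
elliptic Calabi--Yau threefold.
\end{maintheorem}

\begin{remarks} \quad
\begin{enumerate}
\item The first assertion is proved in sections \ref{sec:2}--\ref{sec:4},
and the second in section~\ref{sec:5}.
\item The threefold is constructed from its periods. We have not computed a
Weierstrass equation for it.
\end{enumerate}
\end{remarks}

\section{A triangle group} \label{sec:2}

Let $T=\langle-2\rangle\oplus A_2(8)$. This is an even lattice of signature
$(2,1)$, with a basis $\delta$, $\alpha$, $\beta$ such that
\begin{equation}
\delta^2=-2,\qquad \alpha^2=\beta^2=16,\qquad \alpha\cdot\beta=-8,\qquad
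\delta\cdot\alpha=\delta\cdot\beta=0 .
\end{equation}
Let $D$ be one of the two components of the period domain
\[
\{[\omega]\in\PP(T\otimes\C)\ |\ \omega^2=0,\ \omega\cdot\overline\omega>0\}.
\]
Sending $[\omega]$ to the real line orthogonal to $\omega$ identifies $D$
with the hyperbolic plane of negative lines in $T\otimes\mathbb{R}$.

For a root $r\in T$, the reflection $\sigma_r(x)=x+(x\cdot r)r$ preserves
$D$, and acts there as the half-turn about the point given by $r$. Let
$\Gamma\subset O(T)$ be the group generated by these reflections. It acts
trivially on $T^*/T$. Since $-1$ does not, $\Gamma$ acts faithfully on $D$.

To determine $\Gamma$, consider the vectors $e_1=\alpha$,
$e_2=\beta-\alpha$ and $e_3=2\delta-\alpha-\beta$, whose Gram matrix is
\begin{equation}
\begin{bmatrix} 16&-24&-8\\ -24&48&0\\ -8&0&8 \end{bmatrix}.
\end{equation}
We have $e_1\cdot T=8\Z$, $e_2\cdot T=24\Z$ and $e_3\cdot T=4\Z$, so the
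reflection $s_i$ in $e_i$ preserves $T$. The inequalities $x\cdot e_i\le0$
cut out a hyperbolic triangle with angles $\pi/6$, $\pi/4$ and $\pi/2$, the
first of which is at $\delta$. This triangle is a fundamental domain for the
group generated by the $s_i$. The subgroup of even words preserves $D$, and
is the triangle group
\begin{equation}
\Delta=\langle g_1,g_2\ |\ g_1^6=g_2^4=(g_1g_2)^2=1\rangle,\qquad
g_1=s_2s_1,\quad g_2=s_1s_3 .
\end{equation}
Note that $g_1^3=-\sigma_\delta$.

\begin{lemma} \label{lem:roots}
The roots of $T$ are the vectors $\pm g\delta$ with $g\in\Delta$. They span
$T\otimes\Q$.
\end{lemma}

\begin{proof}
After changing its sign and applying the $s_i$, we may assume that a root $r$
lies over the triangle. Write
\[
r=k\delta-m(\alpha+\beta)-n(\alpha+2\beta),\qquad k>0 .
\]
The inequalities $r\cdot e_i\le0$ say that $m\ge0$, $n\ge0$ and
$4m+6n\le k$. Hence
\[
k^2-1=8m^2+24mn+24n^2\le\tfrac23(4m+6n)^2\le\tfrac23k^2 ,
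\]
so $k=1$ and $r=\delta$. Since $s_1$ fixes $\delta$, even words suffice. The
roots $\delta$, $s_3\delta=3\delta-\alpha-\beta$ and
$s_1s_3\delta=3\delta-\beta$ are linearly independent.
\end{proof}

\begin{lemma} \label{lem:curve}
The quotient $D/\Gamma$ is $\PP^1$. The only points of $D$ with nontrivial
stabilizer in $\Gamma$ are those given by roots $r$, where the stabilizer is
$\{1,\sigma_r\}$. These points form eight $\Gamma$-orbits
$p_1,\dots,p_8\in\PP^1$, which $\Delta$ permutes transitively. The
tautological line bundle $\mathcal{L}$ on $D$ descends to a line bundle
$\lambda$ of degree $2$ on $\PP^1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:roots}, $\Gamma$ acts on $D$ as the normal closure of
$g_1^3$ in $\Delta$. The quotient of $\Delta$ by this subgroup is the
triangle group $(2,4,3)$, that is, $\mathfrak{S}_4$, in which $g_1$, $g_2$
and $g_1g_2$ have orders $3$, $4$ and $2$. This gives the stabilizers, and
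shows that there are $24/3=8$ special orbits. The Galois cover
$D/\Gamma\to D/\Delta=\PP^1$ has Euler characteristic
$24\,(\frac13+\frac14+\frac12-1)=2$, so $D/\Gamma=\PP^1$.

At the fixed point of $\sigma_r$ we have $\omega\cdot r=0$, so $\sigma_r$
acts trivially on the fiber $\C\omega$ of $\mathcal{L}$. Thus $\mathcal{L}$
descends. The tangent space of $D$ at $[\omega]$ is
$\operatorname{Hom}(\C\omega,\omega^\perp/\C\omega)$, and the quadratic form
trivializes the square of $\omega^\perp/\C\omega$. Hence
$\mathcal{L}^{2}\cong K_D^{2}$ equivariantly. Near a fixed point, choose a
coordinate $\tau$ on which $\sigma_r$ acts by $-1$, and put $s=\tau^2$. Then
$K_D^2$ has the invariant generator $d\tau^2=ds^2/4s$. It follows that
$\lambda^2\cong K_{\PP^1}^2(p_1+\dots+p_8)$, which has degree $4$.
\end{proof}

\section{Simultaneous resolution and K3 fibrations} \label{sec:3}

Throughout this section, $W$ is an even positive definite lattice of rank
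$17$, equipped with an isomorphism $q_W\cong q_T$. We let $R\subset W$ be the
sublattice generated by the roots, and put
\begin{equation}
N=U\oplus W(-1).
\end{equation}
Then $q_N\cong-q_T$, so $N$ and $T$ are each other's orthogonal complements
in an even unimodular lattice $\Lambda$ of signature $(3,19)$. We use
$\Lambda$ to mark K3 surfaces. Since $\Gamma$ acts trivially on $T^*/T$, its
action extends to $\Lambda$ by the identity on $N$. By
Lemma~\ref{lem:roots}, $\Lambda^\Gamma=N$.

\begin{theorem} \label{thm:X}
There is a Calabi--Yau threefold $X$ with a morphism $\pi:X\to\PP^1$ having
the following properties.
\begin{enumerate}
\item The fibers over $p_1,\dots,p_8$ are K3 surfaces with one node, and all
other fibers are smooth K3 surfaces.
\item Restriction to a smooth fiber identifies $\Pic X/\Z X_t$ with $N$.
We have $h^{1,1}(X)=20$ and $h^{2,1}(X)=0$.
\item Lifts of $f$ and $o$ to $\Pic X$ form an elliptic structure, and
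$\MW(X/B)\cong W/R$.
\end{enumerate}
\end{theorem}

The first step is to choose a polarization, and here we use the small cones
of Alexeev and Engel \cite{AE}. Let $\mathcal{C}\subset N\otimes\mathbb{R}$
be the component of the positive cone which contains $h$. A {\em wall}\/ is a
hyperplane $n^\perp$, where $n\in N^*$ and $-2\le n^2<0$. The walls are
locally finite in $\mathcal{C}$, and divide it into open {\em chambers}. We
fix any chamber whose closure contains $h$, and a class $H\in N$ in that
chamber.

\begin{lemma} \label{lem:H}
Let $S$ be a marked K3 surface with period $[\omega]\in D$, on which $H$ is
nef. The roots of $\Pic S$ orthogonal to $H$ are the roots of $T$ orthogonal
to $\omega$. Every class in the closure of the chamber of $H$ is nef on $S$.
\end{lemma}

\begin{proof}
Write a root of $\Pic S$ as $n+t$ with $n\in N^*$ and $t\in T^*$. Since
$t\cdot\omega=0$ we have $t^2\le0$, and so $n^2\ge-2$. If $n\ne0$, the
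hyperplane $n^\perp$ either is a wall or misses $\mathcal{C}$, so the root is
everywhere positive or everywhere negative on the chamber. If $n=0$, the root
lies in $T$ and is orthogonal to all of $N$. This gives the first statement.
The second follows on taking the root to be the class of a smooth rational
curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:X}]
For each $p\in D$, choose a marked K3 surface $S$ with period $p$ on which
$H$ is nef. Restricting its universal deformation gives a marked family
$\cS\to D_p$ over a small disk $D_p\subset D$. The class $H$ extends to a
line bundle on $\cS$. The sections of $2H$ extend too, so after shrinking
$D_p$ we may assume that $2H$ is base point free on every fiber.

Let $D^\circ\subset D$ be the complement of the points given by roots. Over
$D^\circ$ the class $H$ is ample, by Lemma~\ref{lem:H}. By the Torelli
theorem, any two of our fibers with the same period in $D^\circ$ are related
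by a unique isomorphism which respects the markings. These isomorphisms vary
holomorphically, by the universal property of the deformations. So the local
families glue to a family over $D^\circ$. For the same reasons $\Gamma$,
which fixes $H$, acts on this family. The action on $D^\circ$ is free, and
the quotient is a smooth family
\[
X^\circ\to\PP^1-\{p_1,\dots,p_8\}
\]
with monodromy group $\Gamma$.

Now let $p$ be the fixed point of $\sigma=\sigma_r$. Take $D_p$ to be
$\sigma$-invariant, with a coordinate $\tau$ on which $\sigma$ acts by $-1$.
By Lemma~\ref{lem:H}, there is just one curve of $H$-degree zero in the
fibers of $\cS$, a smooth rational curve $C\subset S$ of class $\pm r$. Its
normal bundle in $\cS$ is an extension of $\OO$ by $\OO(-2)$, whose class is
given by the derivative of $r\cdot\omega(\tau)$ at $\tau=0$. This derivative
is nonzero, because the line $r^\perp$ meets the conic $\omega^2=0$ in the
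two distinct points $p$ and $\overline p$. So the normal bundle is
$\OO(-1)^{\oplus2}$. The multiples of $H$ therefore define a contraction
$\cS\to\overline\cS$ which takes $C$ to an ordinary double point. The central
fiber of $\overline\cS$ is the nodal surface $\overline S$ obtained by
contracting $C$.

Let $\cS^+$ be the other small resolution of $\overline\cS$ \cite{Atiyah}. It
is again a smooth family with central fiber $S$, and the marking which $S$
inherits from the nearby fibers differs from the original marking by $\sigma$
\cite{BR}. Thus if $\cS^+$ is marked by means of the original marking of $S$,
its period map is $\tau\mapsto-\tau$. The universal property now gives an
isomorphism $\cS^+\cong\sigma^*\cS$ which is the identity on $S$. This
descends to an automorphism $\iota$ of $\overline\cS$ which covers $\sigma$
and is the identity on $\overline S$. Away from the central fiber, $\iota$ is
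the action of $\sigma\in\Gamma$ defined above; in particular it is an
involution.

Near a point of $\overline S$, an anti-invariant function vanishes on
$\overline S$, so it is $\tau$ times an invariant function. Hence
$\overline\cS/\iota$ is a flat family over the disk with coordinate
$s=\tau^2$, its central fiber is $\overline S$, and its base change to $D_p$
is $\overline\cS$. Near the node it has an equation $xy+z^2=\varphi(s)$.
Since $xy+z^2=\varphi(\tau^2)$ is an ordinary double point, $\varphi$ has a
simple zero. Thus $\overline\cS/\iota$ is smooth. We glue these eight
families to $X^\circ$, and obtain a compact complex manifold
$\pi:X\to\PP^1$ which satisfies~(1).

The relative canonical bundle is trivial on every fiber, so it is the
pullback of its direct image. This direct image commutes with base change,
and $\cS\to\overline\cS$ is crepant, so its equivariant pullback to $D$ is
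$\mathcal{L}$. By Lemma~\ref{lem:curve},
\begin{equation}
K_X=\pi^*(K_{\PP^1}\otimes\lambda)=\OO_X .
\end{equation}
Also $R^1\pi_*\OO_X=0$ and $R^2\pi_*\OO_X=\lambda^{-1}=\OO(-2)$. Therefore
$H^1(\OO_X)=H^2(\OO_X)=0$, and $\Pic X=H^2(X,\Z)$.

The group $\pi_1(X^\circ)$ is the fundamental group of the punctured base,
and the loops around the $p_i$ become trivial in $X$ because $\pi$ has local
sections. So $X$ is simply connected. The sheaf $R^1\pi_*\Z$ is zero. The
stalk of $R^2\pi_*\Z$ at $p_i$ is the orthogonal complement
$r^\perp\subset\Lambda$ of the vanishing cycle, so the global sections of
$R^2\pi_*\Z$ are $\Lambda^\Gamma=N$. The Leray spectral sequence gives an
exact sequence
\begin{equation}
0\to\Z X_t\to\Pic X\to N\to0 .
\end{equation}
A lift of $H$ is ample on every fiber, and so it becomes ample on $X$ after
adding a large multiple of $X_t$. Thus $X$ is a Calabi--Yau threefold with
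$h^{1,1}=20$. Its Euler characteristic is $2\cdot24-8=40$, so $h^{2,1}=0$.
This proves~(2).

By Lemma~\ref{lem:H}, $h$ is nef on the minimal resolution of every fiber, so
Lemma~\ref{lem:U} applies there. On the resolution of a nodal fiber, the
section is disjoint from $C$ because $o\cdot r=0$. Since nodes are rational
singularities, lifts $F$ and $\Sigma$ of $f$ and $o$ form an elliptic
structure.

It remains to find the group $V$ of Lemma~\ref{lem:structure}. By that lemma,
$V$ contains $X_t$, and its image in $N$ contains $\Z f\oplus R(-1)$.
Conversely, choose $t$ very general, so that $\Pic X_t=N$. A prime divisor
$E\ne X_t$ with $E\cdot F\cdot X_t=0$ restricts to a sum of irreducible
curves orthogonal to $f$. Each of these has a class $af+w$ with $w\in W(-1)$
and $w^2\ge-2$, so $w$ is zero or a root. Hence
\begin{equation} \label{eq:V}
V/\Z X_t=\Z f\oplus R(-1),
\end{equation}
and \eqref{eq:MW} gives $\MW(X/B)\cong W/R$.
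\end{proof}

\section{The fibration of rank $15$} \label{sec:4}

We now need a lattice $W$ with $q_W\cong q_T$ and with few roots. We will
find it as an orthogonal complement in a Niemeier lattice. Recall that
$A_2^*/A_2=\mathbb{F}_3$, and that the vectors in the two nonzero cosets have
square $\frac23$ modulo $2\Z$. Define
\begin{equation}
P=\{(x,y)\in A_2^*\oplus A_2^*\ |\ x\equiv y \bmod A_2\},\qquad
(x,y)^2=x^2+8y^2 .
\end{equation}
This is an even lattice which contains $A_2\oplus A_2(8)$ with index $3$, so
its determinant is $3\cdot192/9=64$. Put
\begin{equation}
K'=A_2\oplus A_2\oplus P,\qquad K=\Z a\oplus A_2\oplus P\subset K',
\end{equation}
where $a$ is a root of the first summand of $K'$. Then $K$ has rank $7$, and
is primitive in $K'$.

\begin{lemma} \label{lem:K}
There is an isomorphism $q_K\cong-q_T$ which takes the class of $a/2$ to the
class of $\delta/2$.
\end{lemma}

\begin{proof}
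The forms of $\Z a$ and $\Z\delta$ are negatives of one another. The
discriminant group of $A_2(8)$ is
\[
\tfrac18A_2^*/A_2=(A_2^*/A_2)\oplus(\tfrac18A_2/A_2).
\]
On a generator of the first summand, the form has the value
$\frac{16}3\equiv-\frac23$, so this summand is $-q_{A_2}$. The second summand
is $q_P$, since $P$ has determinant $64$ and agrees with $A_2\oplus A_2(8)$
over $\Z_2$. Its value on $v/8$, for $v\in A_2$, is $v^2/8$, where the square
is computed in $A_2$. If we identify $A_2$ with the Eisenstein integers, then
multiplication by an element of norm $7$ is an automorphism of
$\frac18A_2/A_2$. It changes this value to $7v^2/8\equiv-v^2/8$ modulo $2\Z$.
Thus $q_P\cong-q_P$, and $q_{A_2}\oplus q_P\cong-q_{A_2(8)}$.
\end{proof}

Consequently, for any primitive embedding of $K'$ into an even unimodular
positive definite lattice $M$ of rank $24$, the complement $W=K^\perp$ has
rank $17$ and comes with an isomorphism $q_W\cong-q_K\cong q_T$.

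We take for $M$ the Niemeier lattice with root system $A_2^{12}$
\cite[Chapter 16]{CS}. It consists of the vectors of $(A_2^*)^{12}$ whose
image in $\mathbb{F}_3^{12}$ lies in the ternary Golay code, and its roots
are those of the twelve summands $A_2$. The code has minimum weight $6$, and
it contains words of weight $9$. After permuting the coordinates and changing
their signs, we may assume that it contains
\[
c=(0,0,1,1,1,1,1,1,1,1,1,0).
\]
We then have an isometric embedding $K'\to M$, given by
\begin{equation} \label{eq:embedding}
\big(w,z,(x,y)\big)\mapsto(w,z,x,y,y,y,y,y,y,y,y,0).
\end{equation}

This embedding is primitive. Indeed, a vector of $M$ in the rational span of
the image has the form \eqref{eq:embedding} with $w,z,x,y\in A_2^*$. Its code
word differs from a multiple of $c$ only in the first three places, and so it
is equal to that multiple. Hence $w,z\in A_2$ and $x\equiv y$.

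Next we find the roots orthogonal to $K$. There are none in the first
summand, because no root of $A_2$ is orthogonal to $a$. There are none in the
next ten summands, because the projection of $K$ to each of these has rank
$2$. The last summand is orthogonal to $K$. So $R$ is this single copy of
$A_2$, and it is primitive in $M$ because the code has no word of weight $1$.
Therefore
\begin{equation}
W/R\cong\Z^{15}.
\end{equation}
Together with Theorem~\ref{thm:X} and Lemma~\ref{lem:structure}, this proves
the first assertion of the Main Theorem.

\section{Smoothings and the smaller ranks} \label{sec:5}

In the appendix we give two more primitive embeddings of $K'$ into a Niemeier
lattice, for which $R$ has rank $4$ and $6$. By Theorem~\ref{thm:X}, they
give Mordell--Weil ranks $13$ and $11$. For each of the three embeddings, $R$
is orthogonal to all of $K'$. We will use this to lower the rank by one, by
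means of the following result.

\begin{smoothingthm}
Let $X$ be a Calabi--Yau threefold, and let $X\to\overline X$ be a small
projective contraction of relative Picard number one. Then $\overline X$ is
smoothable, unless the morphism contracts a single $\PP^1$ to an ordinary
double point.
\end{smoothingthm}

\begin{theorem} \label{thm:smoothing}
Let $K'\subset M$ be a primitive embedding into a Niemeier lattice, let
$W=K^\perp$, and suppose that $R$ is orthogonal to $K'$. Then there is an
elliptic Calabi--Yau threefold of Mordell--Weil rank
$16-\operatorname{rank}R$.
\end{theorem}

\begin{proof}
Let $a'$ be a root in the first summand of $K'$ with $a\cdot a'=-1$. Its
projection to $W\otimes\Q$ is $\xi=a'+a/2$. Since $W^*$ is the projection of
$M$ and $K'$ is primitive, $W^*\cap\Q\xi=\Z\xi$. As an element of $N^*$, the
vector $\xi$ has square $-\frac32$ and is orthogonal to $U$ and to $R$. By
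Lemma~\ref{lem:K}, for $t\in T^*$ we have $\pm\xi+t\in\Lambda$ exactly when
$t\equiv\delta/2$ modulo $T$.

The hyperplane $\xi^\perp$ is a wall through $h$. Choose
$H'\in N\cap\xi^\perp$ close to the ray of $h$ and lying on no other wall. A
chamber whose closure contains $H'$ then has $h$ in its closure too, and we
use such a chamber to construct $X$. By Lemma~\ref{lem:H}, $H'$ is nef on
every fiber of $\pi$, so its multiples define a contraction
$X\to\overline X$ over $\PP^1$.

Let $S$ be the minimal resolution of a fiber, and let $n+t$ be a root of
$\Pic S$ orthogonal to $H'$. As in the proof of Lemma~\ref{lem:H}, either
$n=0$ or $n^\perp$ is a wall through $H'$. In the second case $n=\pm\xi$, so
$t^2=-\frac12$, and $r=2t$ is a root of $T$ with
\begin{equation} \label{eq:residue}
r\equiv\delta \bmod 2T .
\end{equation}
Thus curves are contracted only in those nodal fibers whose root satisfies
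\eqref{eq:residue}. For such a fiber, the roots orthogonal to $H'$ are
$\pm r$ and $\pm\xi\pm r/2$, which form a system of type $A_2$. One of the
two corresponding curves has already been contracted to the node, so the
fiber contains exactly one curve of $H'$-degree zero. Degrees on this curve
are given by the product with $\pm\xi$, the sign being fixed by $H$. So all
of the contracted curves are numerically equivalent.

There are at least two of them. To see this, note that the residue of a root
$r$ modulo $2T$ is constant on $\Gamma$-orbits, because $r/2\in T^*$. The
coefficient of $\delta$ in a root is odd, so at most four residues occur.
Since $\Delta$ permutes the eight orbits transitively, each residue which
occurs is shared by the same number of orbits, and this number is at least
$2$.

Hence $\overline X$ has a smoothing $\{Y_s\}$ over a disk. The singularities
of $\overline X$ are isolated rational hypersurface singularities
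\cite{Reid}, so their Milnor fibers are $2$-connected. It follows that $Y_s$
is simply connected and that $H^2(Y_s,\Z)=H^2(\overline X,\Z)$. As
$H^1(\OO)$ and $H^2(\OO)$ vanish on every fiber, line bundles extend uniquely
over the disk, and
\[
\Pic Y_s=\Pic\overline X=\{L\in\Pic X\ |\ L|_{X_t}\cdot\xi=0\}.
\]
This group has rank $19$, and by \eqref{eq:V} it contains $\Sigma$ and $V$.
We also see that $Y_s$ is projective with trivial canonical bundle.

The pullback of $\OO_{\PP^1}(1)$ to $\overline X$ has no $H^1$, so the
morphism $\overline X\to\PP^1$ extends to $Y_s$. The pair $(F,\Sigma)$ is an
elliptic structure on $\overline X$, because the zero section is disjoint
from the contracted curves. So it is an elliptic structure on $Y_s$ for small
$s$. Let $V_s\subset\Pic Y_s$ be the subgroup given by
Lemma~\ref{lem:structure}. The last statement of that lemma shows that
$V\subset V_s$. For very general $s$, a class which is effective on $Y_s$ is
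effective on $\overline X$ by semicontinuity, so $V_s\subset V$. By
\eqref{eq:MW} and \eqref{eq:V}, the Mordell--Weil rank of $Y_s$ is
$19-1-(2+\operatorname{rank}R)$.
\end{proof}

Applied to our three embeddings, Theorem~\ref{thm:smoothing} gives the ranks
$14$, $12$ and $10$.

The remaining ranks are known \cite{Schoen, MPT}, and we recall the examples.
For $0\le m\le8$ there is a rational elliptic surface $S_1$ of Mordell--Weil
rank $m$ \cite{OS}. If $S_2$ is a general rational elliptic surface, then
$S_1\times_{\PP^1}S_2$ is a Calabi--Yau threefold. Writing $E_i$ for the
generic fiber of $S_i$, its Mordell--Weil group over $S_2$ is
$\MW(S_1/\PP^1)\oplus\operatorname{Hom}(E_2,E_1)$, which has rank $m$. If
instead $S_1=S_2$ is general, then blowing up the diagonal resolves the fiber
product, and the same formula gives rank $9$. This completes the proof of the
Main Theorem.

\section*{Appendix: The lattices for ranks $13$ and $11$}

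Let $\mathcal{H}$ be the ring of Hurwitz quaternions, with the quadratic form
$|x|^2$. Let $\zeta=(-1+i+j+k)/2$ and $\cE=\Z[\zeta]$. We identify $D_4^*$
with $\mathcal{H}$ and $D_4$ with the two-sided ideal $(1+i)\mathcal{H}$, so
that $D_4^*/D_4=\mathbb{F}_4$. The Niemeier lattice $M$ with root system
$D_4^6$ consists of the vectors of $\mathcal{H}^6$ whose image in
$\mathbb{F}_4^6$ lies in the hexacode \cite{CS}. This is a linear code of
minimum weight $4$. It has words of weight $6$, and words of weight $4$ with
any given support. The lattice $M$ is stable under left multiplication by
$\cE$.

We need three facts about $D_4$.
\begin{enumerate}
\item If $\rho$ is a root, then $\cE\rho$ is a primitive copy of $A_2$, and
no root is orthogonal to it. (The orthogonal plane is
$\Q(\zeta)(i-j)\rho$, and $\frac12$ is not a norm from $\Q(\zeta)$.)
\item If $v$ is a unit of $\mathcal{H}$, the roots orthogonal to $\cE v$ are
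the six roots of $\cE(i-j)v$.
\item If $v$ is a unit and $\rho=(1+i)v$, then $v\cdot\rho=1$ and
$v\cdot\zeta\rho=-1$. So the projection of $v$ to the plane of $\cE\rho$ is a
vector of square $\frac23$ in $(\cE\rho)^*$.
\end{enumerate}
For the last two, right multiplication reduces us to the case $v=1$, where
$\zeta(1+i)=-1+j$.

Choose $u=(u_1,\dots,u_6)\in M$ such that the squares of the coordinates are
\begin{equation} \label{eq:types}
(1,0,1,1,1,2)\qquad\text{or}\qquad(1,1,1,1,1,1).
\end{equation}
In the first summand let $\rho_1=(1+i)u_1$. For $\nu=2,3$, let $\rho_\nu$ be
a root of the $\nu^{\text{th}}$ summand which is orthogonal to $\cE u_\nu$.
By (3), $u$ is the sum of a vector of square $\frac23$ in $(\cE\rho_1)^*$ and
a vector of square $\frac{16}3$ orthogonal to $\cE\rho_1$. Hence
$\cE\rho_1+\cE u\cong P$, and we have an embedding
\[
K'=\cE\rho_3\oplus\cE\rho_2\oplus(\cE\rho_1+\cE u)\subset M,\qquad a=\rho_3 .
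\]

To see that it is primitive, suppose that
$zu+z_1\rho_1+z_2\rho_2+z_3\rho_3$ lies in $M$, with coefficients in
$\Q(\zeta)$. The fourth coordinate shows that $z\in\cE$. After subtracting
$zu$ we have a vector supported on three coordinates, so its code word is
zero. Then $z_\nu\rho_\nu\in D_4$, and $z_\nu\in\cE$ by (1).

By (1), no root of the first two summands is orthogonal to $K$. A root of the
third summand orthogonal to $K$ would lie in $\cE\rho_3$ by (2) and be
orthogonal to $\rho_3$, which is impossible. For $\nu=4,5,6$, the
$\nu^{\text{th}}$ summand contributes a copy of $A_2$ if $u_\nu$ is a unit,
and nothing if $u_\nu$ is a root. Thus $R=A_2^{2}$ and $R=A_2^{3}$,
respectively, in the two cases of \eqref{eq:types}, and in both cases $R$ is
orthogonal to $K'$.

\begin{thebibliography}{99}

\bibitem{AE}
V.~Alexeev and P.~Engel, \emph{On lattice-polarized K3 surfaces},
{\tt arXiv:2505.22557}.

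\bibitem{Atiyah}
M.~F. Atiyah, \emph{On analytic surfaces with double points}, Proc. Roy. Soc.
London Ser. A \textbf{247} (1958) 237--244.

\bibitem{BHPV}
W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven, \emph{Compact complex
surfaces}, second ed., Springer, 2004.

\bibitem{Burek}
D.~Burek, \emph{An elliptic Calabi--Yau threefold of Mordell--Weil rank
twelve}, {\tt arXiv:2610.01276}.

\bibitem{BR}
D.~Burns and M.~Rapoport, \emph{On the Torelli problem for k\"ahlerian K-3
surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{8} (1975) 235--273.

\bibitem{CS}
J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere packings, lattices and
groups}, third ed., Springer, 1999.

\bibitem{Cox}
D.~A. Cox, \emph{Mordell--Weil groups of elliptic curves over $\C(t)$ with
$p_g=0$ or $1$}, Duke Math. J. \textbf{49} (1982) 677--689.

\bibitem{DHNT}
C.~F. Doran, A.~Harder, A.~Y. Novoseltsev, and A.~Thompson,
\emph{Calabi--Yau threefolds fibred by high rank lattice polarized K3
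surfaces}, Math. Z. \textbf{294} (2020) 783--815, {\tt arXiv:1701.03279}.

\bibitem{Elkies3}
N.~D. Elkies, \emph{Three lectures on elliptic surfaces and curves of high
rank}, {\tt arXiv:0709.2908}.

\bibitem{Elkies}
N.~D. Elkies, \emph{K3 surfaces and elliptic fibrations in number theory},
lecture at the Banff workshop 18w5190, Geometry and Physics of F-theory,
January 2018.

\bibitem{GMPSW}
A.~Grassi, R.~Miranda, K.~Paranjape, V.~Srinivas, and T.~Weigand,
\emph{Bounds on the Mordell--Weil rank of elliptic fibrations},
{\tt arXiv:2603.24666}.

\bibitem{GW}
A.~Grassi and T.~Weigand, \emph{Elliptic threefolds with high Mordell--Weil
rank}, Commun. Number Theory Phys. \textbf{16} (2022),
{\tt arXiv:2105.02863}.

\bibitem{Gross}
M.~Gross, \emph{Deforming Calabi--Yau threefolds}, Math. Ann. \textbf{308}
(1997) 187--220, {\tt arXiv:alg-geom/9506022}.

\bibitem{Huybrechts}
D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press,
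2016.

\bibitem{LW}
S.-J. Lee and T.~Weigand, \emph{Swampland bounds on the abelian gauge
sector}, Phys. Rev. D \textbf{100} (2019) 026015, {\tt arXiv:1905.13213}.

\bibitem{MPT}
D.~R. Morrison, D.~S. Park, and W.~Taylor, \emph{Non-Higgsable abelian gauge
symmetry and F-theory fiber products of rational elliptic surfaces}, Adv.
Theor. Math. Phys. \textbf{22} (2018) 177--245.

\bibitem{MV}
D.~R. Morrison and C.~Vafa, \emph{Compactifications of F-theory on
Calabi--Yau threefolds, II}, Nuclear Phys. B \textbf{476} (1996) 437--469.

\bibitem{Nikulin}
V.~V. Nikulin, \emph{Integral symmetric bilinear forms and some of their
applications}, Math. USSR Izv. \textbf{14} (1980) 103--167.

\bibitem{Nishiyama}
K.~Nishiyama, \emph{The Jacobian fibrations on some K3 surfaces and their
Mordell--Weil groups}, Japan. J. Math. \textbf{22} (1996) 293--347.

\bibitem{OS}
K.~Oguiso and T.~Shioda, \emph{The Mordell--Weil lattice of a rational
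elliptic surface}, Comment. Math. Univ. St. Pauli \textbf{40} (1991) 83--99.

\bibitem{Reid}
M.~Reid, \emph{Minimal models of canonical 3-folds}, Algebraic Varieties and
Analytic Varieties, Adv. Stud. Pure Math., vol.~1, Kinokuniya, 1983,
pp.~131--180.

\bibitem{Schoen}
C.~Schoen, \emph{On fiber products of rational elliptic surfaces with
section}, Math. Z. \textbf{197} (1988) 177--199.

\end{thebibliography}

\end{document}
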